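\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\GG}{\mathcal{G}}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title{Contact manifolds without deformation quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The first integrals of a Reeb flow form a Poisson algebra, the algebra of classical observables of a contact manifold. We show that this algebra may have no deformation quantization at all, even if nonlocal and discontinuous products are allowed. In dimension seven and higher, every cooriented contact structure is defined by a form with this property. Every closed Sasakian form in these dimensions is a $C^\infty$-limit of such forms.
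\end{abstract}

\maketitle

\section{Introduction}

In the papers \cite{ES1, ES2}, Elfimov and Sharapov posed the problem of quantizing a contact manifold. By this they mean deforming the Poisson algebra of its classical observables, the functions preserved by the Reeb flow. They approached the problem with Weyl and Wick versions of Fedosov's method \cite{Fed}. Both versions produce an associative algebra, but in both there are obstructions to lifting a given classical observable to that algebra. On Sasakian manifolds the obstructions vanish \cite{ES2}. This leaves the original question open: can the whole algebra of classical observables always be quantized in some other way?

One might expect so. Every Poisson manifold can be quantized \cite{Kon}. The obstructions met in the theory of invariant star products, quantum reduction, and modules \cite{Tang, Bor, LS, CF, Wil} concern compatibility with a star product on an ambient manifold, and do not exclude an abstract deformation. For instance, if all observables Poisson commute, the undeformed product quantizes them, however complicated the dynamics. The standard example of a Poisson algebra with no quantization, due to Mathieu \cite{Mat}, contains nilpotents and so is not an algebra of functions.

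In this paper, we prove that the answer is negative. {\it Every cooriented contact structure in dimension at least seven has a contact form whose algebra of classical observables admits no deformation quantization} (Theorem \ref{main}). The obstruction comes from the Poisson surface $uv=z^3$. Its quantizations are given by relations $\hat u\hat v=P(\hat z)$ with $P$ cubic, cf.\ \cite{Bav, Hod}. The symplectic plane maps to this surface in two ways, with $u=q^3$ and with $u=q^2$. To quantize the first map, the roots of $P$ must form a progression with step $\nu/3$, where $\nu$ is the deformation parameter. For the second, two roots must differ by $\nu/2$. We construct a Reeb flow for which any quantization of the observables would quantize both maps with the same $P$.

Three comments on the scope of the result are in order. First, nothing is assumed about the deformed product except associativity and the classical limit. Second, the examples can be taken arbitrarily close to any closed Sasakian manifold, such as a round sphere, so the quantizability found in \cite{ES2} is unstable. Third, the construction uses flat functions and six transverse dimensions. We do not settle the question for real-analytic forms or in dimensions three and five.

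\section{Observables and their deformations}

Let $(M,\lambda)$ be a contact manifold of dimension $2m+1$ with Reeb vector field $\xi$. We write $C^\infty_\xi(M)$ for the algebra of smooth complex-valued functions annihilated by $\xi$. Its Poisson bracket can be computed on any hypersurface transverse to $\xi$, using the symplectic form $d\lambda$.

\begin{definition}\label{def}
A {\it deformation quantization} of a Poisson algebra $A$ over $\C$ is an associative $\C[\![\nu]\!]$-bilinear product on $\hat A=A[\![\nu]\!]$ such that
$$
a\ast b=ab+O(\nu)\,,\qquad a\ast b-b\ast a=\nu\{a,b\}+O(\nu^2)\qquad \forall a,b\in A\,.
$$
\end{definition}

A nonzero constant factor in the bracket can be absorbed into $\nu$. If all classical observables are quantizable in the sense of \cite{ES1} or \cite{ES2}, then the quantum observables defined there form a quantization of $C_\xi^\infty(M)$ in this sense. Replacing $\C[\![\nu]\!]$ by $\C[\nu]/(\nu^N)$ gives the notion of a quantization {\it modulo} $\nu^N$. We omit the sign $\ast$ and call the reduction of an element modulo $\nu$ its {\it symbol}.

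We need two ways of transferring a quantization to another algebra. The first is localization. Modulo $\nu^N$, every element satisfies $(\ad\hat f)^N=0$, whence
\begin{equation}\label{ore}
\hat A\hat f^{\,k+N-1}\subset \hat f^{\,k}\hat A\,,\qquad \hat f^{\,k+N-1}\hat A\subset \hat A\hat f^{\,k}\,.
\end{equation}
So the powers of $\hat f$ form an Ore set. Since localization is exact, $\hat A[\hat f^{-1}]$ is a quantization of $A[f^{-1}]$ modulo $\nu^N$, where $f$ is the symbol of $\hat f$. The inverse limit over $N$ gives a full quantization.

The second way is passage to certain quotients. Call an ideal $J\subset A$ {\it divisible} if each finite subset of $J$ lies in $\phi J$ for some non-zero-divisor $\phi\in J$. The basic example is the ideal of smooth functions that are flat (vanish with all derivatives) on a closed nowhere dense set. This is Tougeron's lemma \cite[Ch.~V, Lem.~2.4]{Tou}. The next statement is close in spirit to Wodzicki's excision theorem for flat functions \cite{Wod}.

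\begin{lemma}\label{quot}
Let $\hat A$ be a quantization of $A$ modulo $\nu^N$, let $J$ be a divisible ideal, and let $\tilde J$ be the ideal of elements with symbols in $J$. Then $\hat A/\tilde J^N$ is a quantization of $A/J$ modulo $\nu^N$. The construction is compatible with lowering $N$.
\end{lemma}

\begin{proof}
We have $J=J^2$. Hence $J$ is a Poisson ideal, and the symbols of $\tilde J^n$ fill $J$ for every $n$. Let $n\geq N$. To show that $\hat A/\tilde J^n$ is free over $\C[\nu]/(\nu^N)$, we must check that $\nu^i\hat b\in\tilde J^n$ with $i<N$ implies $b\in J$.

Write $\nu^i\hat b$ as a finite sum of products of $n$ elements of $\tilde J$. By repeated use of divisibility, all their symbols are multiples of $\phi^N$ for one non-zero-divisor $\phi\in J$. Each factor then lies in $\hat\phi^N\hat A+\nu\hat A$. By (\ref{ore}), $\nu^i\hat b=\hat\phi\hat g$ for some $\hat g$. As $\phi$ is a non-zero-divisor, $\hat g$ is a multiple of $\nu^i$, and so $b\in\phi A\subset J$.

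A surjection between two quantizations of $A/J$ that induces the identity on symbols is an isomorphism. Thus $\tilde J^n=\tilde J^N$ for $n\geq N$, which gives the last claim.
\end{proof}

We write $a_j=O(\epsilon_j^\infty)$ if $a_j=O(\epsilon_j^k)$ for all $k$. The following elementary fact will supply further divisible ideals.
\begin{itemize}
\item[(D)] Let $0<\epsilon_j\to0$, and suppose that countably many sequences are $O(\epsilon_j^\infty)$. Then there is a positive sequence $\varepsilon_j=O(\epsilon_j^\infty)$ such that all of them are $O(\varepsilon_j^\infty)$.
\end{itemize}
Indeed, one takes $\varepsilon_j=\epsilon_j^{n_j}$ with $n_j\to\infty$ slowly enough.

\begin{lemma}\label{fit}
Let $\partial$ be a $\C[\nu]$-linear derivation of a quantization $\hat A$ modulo $\nu^N$, and let $\partial_0$ be the induced derivation of $A$. Suppose that $A=A_r\oplus A'$, where $A_r=\ker(\partial_0-r)$ and $\partial_0-r$ maps $A'$ bijectively to itself. Then the generalized eigenspace $\hat A_r$ of $\partial$ is a direct summand of $\hat A$, and its symbols fill $A_r$.
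\end{lemma}

\begin{proof}
As a $\C[\partial]$-module, $\hat A$ is an iterated extension of copies of $A_r$ and $A'$. All Hom and Ext groups between $A_r$ and $A'$ vanish, since $\partial-r$ acts on them both by zero and invertibly. So $\hat A$ splits canonically into a part where $\partial-r$ is nilpotent and a part where it is bijective. The splitting commutes with $\nu$ and with taking symbols.
\end{proof}

The Leibniz rule gives $\hat A_r\hat A_{r'}\subset\hat A_{r+r'}$. For a full quantization we define $\hat A_r$ by the inverse limit.

Finally, we reduce the contact problem to a Hamiltonian one. A {\it periodic tube} in $(M,\lambda_0)$ is an open subset $(\R/l\mathbb Z)\times\BB$, with $\BB\subset\R^{2m}$ a ball, on which $\lambda_0=d\vartheta+\alpha$. Here $\vartheta$ is the circle coordinate, $\alpha$ is a $1$-form on $\BB$, and $d\alpha$ is a constant multiple of the standard symplectic form. After a dilation, $\BB$ is as large as we please. For a sufficiently small $H\in C_c^\infty(\BB)$, the form
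\begin{equation}\label{susp}
\lambda_H=\lambda_0+l^{-1}H\,d\vartheta
\end{equation}
is contact. The return map of its Reeb flow to $\{0\}\times\BB$ is $\Phi^{\pm1}$, where $\Phi$ is the time-one map of $H$. Observables restrict to $\Phi$-invariant functions on $\BB$. Conversely, each compactly supported $\Phi$-invariant function $\varrho$ extends to a unique observable supported in the tube. For such $\varrho$, therefore,
\begin{equation}\label{A}
C^\infty_\xi(M)[\varrho^{-1}]\simeq C^\infty(\BB)^\Phi[\varrho^{-1}]\,,
\end{equation}
and the brackets agree up to a constant factor. It suffices to find $H$ and $\varrho$ for which the right-hand side has no quantization.

\section{The singularity $uv=z^3$}

We use the conventions $\{p,q\}=1$ and $X_a=\{a,\,\cdot\,\}$. The flow of $X_a$ is denoted by $\psi_a^\theta$, and $\psi_a=\psi_a^1$. For $c=2,3$, let $S_c$ be a closed disc centred at the origin $x_c$ of a copy of the $(q,p)$-plane. On this plane put
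\begin{equation}\label{charts}
u=q^c\,,\qquad z=\frac{qp}{c}\,,\qquad v=\frac{q^{3-c}p^3}{c^3}\,.
\end{equation}
In both cases
\begin{equation}\label{rel}
uv=z^3\,,\qquad \{z,u\}=u\,,\qquad \{z,v\}=-v\,,\qquad \{v,u\}=3z^2\,.
\end{equation}
The coordinates $(u,z)$ identify the two half-planes $q>0$ symplectically. In this common half-plane choose an immersed arc that starts by leaving $S_3$ and ends by entering $S_2$, both transversally. Attach a thin band along the arc to the disjoint union $S_2\sqcup S_3$ and round the corners. The result is a compact symplectic disc $S$ with smooth functions $u,v,z$ obeying (\ref{rel}). By Moser's theorem for domains with boundary \cite{DM}, we may identify $S$ with a round disc $\{|x|\leq R\}\subset\R^2$.

\begin{lemma}\label{nil}
A smooth function $f$ on the interior of $S$ satisfies $X_u^{n+1}f=X_v^{n+1}f=0$ if and only if it is a linear combination of the monomials $u^az^b$ and $v^az^b$ with $3a+b\leq n$.
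\end{lemma}

\begin{proof}
Where $u\neq0$, the functions $\bar q=u^{1/3}$ and $\bar p=3z/\bar q$ are local Darboux coordinates, in which
$$
X_u=-3\bar q^{\,2}\partial_{\bar p}\,,\qquad X_v=\tfrac19\bar p^{\,2}\partial_{\bar q}\,.
$$
So the equations say that, on each component of $\{u\neq0\}$, the function $f$ is a polynomial of degree at most $n$ in each of $\bar q$ and $\bar p$. There are three components, separated by the diameters $q=0$ of $S_3$ and $S_2$.

On $S_3$ we have $(\bar q,\bar p)=(q,p)$, so the polynomials on the two sides of the diameter agree. On $S_2$, the monomial $\bar q^{\,a}\bar p^{\,b}$ is a multiple of $(q^{1/3})^{2a+b}p^b$. Smoothness across $q=0$ forces $a\equiv b \pmod 3$ in every term, and again the two polynomials agree. The remaining monomials are those listed.
\end{proof}

Introduce a Poisson central variable $t$. Let $B$ be the algebra of all formal sums of the monomials
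\begin{equation}\label{B}
t^ku^az^b\,,\quad t^kv^az^b\,,\qquad k\geq 6a+2b\,.
\end{equation}
This is a complete local domain, topologically generated by $t$, $t^2z$, $t^6u$, $t^6v$, and it is closed under the bracket (\ref{rel}). Put $C=B[t^{-1}]$ and $L=\C(\!(t)\!)$. The operator $X_z$ is diagonal on monomials, so it satisfies the hypothesis of Lemma \ref{fit} on $C$. Its eigenspaces include
$$
C_0=\C[\![t,t^2z]\!][t^{-1}]\,,\qquad C_1=uC_0\,,\qquad C_{-1}=vC_0\,.
$$
The map $X_u=-u\partial_z:C_0\to C_1$ is onto with kernel $L$, and
\begin{equation}\label{div}
C_0=uC_{-1}\oplus L\oplus Lz\oplus Lz^2\,.
\end{equation}

\begin{proposition}\label{normal}
Let $\hat B$ be a quantization of $B$, and let $\hat C$ be the induced quantization of $C$. There exist $c\in\{2,3\}$, $k\geq0$, elements $\hat z,\hat u\in\hat C$ with symbols $z,u$, elements $\hat v,\hat b_l\in\hat C$, and a polynomial $P$ with central coefficients such that
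\begin{equation}\label{key}
[\hat z,\hat u]=\nu\hat u\,,\qquad P(\hat z)=\hat u\hat v\,,\qquad \sum_{l=0}^{c-1}P\Big(\hat z+\frac{l\nu}{c}\Big)\hat b_l=\nu^k\,.
\end{equation}
\end{proposition}

\begin{proof}
The map $(f,g)\mapsto\{f,u\}+\{z,g\}-g$ from $C\oplus C$ to $C$ is onto. Hence the first relation can be solved order by order in $\nu$. Apply Lemma \ref{fit} to $\partial=\nu^{-1}\ad\hat z$. Then $\hat z\in\hat C_0$ and $\hat u\in\hat C_1$. The map $\nu^{-1}\ad\hat u:\hat C_0\to\hat C_1$ is onto modulo $\nu$. Its kernel $\hat L$ is therefore a complete subalgebra with $\hat L/\nu\hat L=L$.

We claim that $\hat L$ is central. Suppose that $\hat a\in\hat L$ and $\ad\hat a=\nu^nD+O(\nu^{n+1})$ with $D\neq0$. Then $D$ is a derivation of both the product and the bracket of $C$. It preserves $C_0$ and $C_{-1}$, and $Du=0$. Applying $D$ to (\ref{rel}), we find
$$
\{Dz,u\}=0\,,\qquad 3z^2Dz=uDv\in z^3C_0\,.
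$$
Thus $Dz\in L\cap zC_0=0$, and $Dv=0$. Modulo $\nu^{n+1}$, the element $\hat a$ is a fraction with numerator in $\hat B$. So (\ref{ore}) shows that $t^iD$ maps $B$ to $B$ for some $i$. Any derivation of $B$ is continuous in the adic topology of the maximal ideal. As $D\neq0$, it follows that $Dt\neq0$. In other words, an element of $\hat L$ that commutes with some lift of $t$ is central. Applying this first to a lift $\hat t\in\hat L$ and then to an arbitrary element proves the claim.

By (\ref{div}), $\hat C_0=\hat u\hat C_{-1}+\hat L+\hat L\hat z+\hat L\hat z^2$. Expanding $\hat z^3$ in this way gives the second relation, with $P$ a monic cubic over $\hat L$.

The ring $\hat L[\nu^{-1}]$ is a field of characteristic zero. If $P(z)$, $P(z+\nu/3)$, and $P(z+2\nu/3)$ have a common root in its algebraic closure, then the three roots of $P$ form a progression with step $\nu/3$. In that case $P(z)$ and $P(z+\nu/2)$ have no common root. So for $c=3$ or $c=2$, the polynomials $P(z+l\nu/c)$, $0\leq l<c$, generate the unit ideal. Clearing denominators gives the third relation.
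\end{proof}

\section{Shears and first integrals}\label{S4}

In this section, we construct a Hamiltonian whose first integrals have $B$ as their algebra of Taylor series along a certain submanifold.

Let $Y=\R^4$, with points $y=(x,\sigma,\tau)$, where $x\in\R^2$ and $\{\tau,\sigma\}=1$. Put
$$
\Omega=\{|x|<R,\ |\sigma|<1\}\,,\qquad \Sigma=\Omega\cap\{\tau=0\}\,,\qquad K=\overline\Omega\cap\{|\tau|\leq3\}\,.
$$
On $\Omega$ define
$$
\ell=\frac1{R^2-|x|^2}\,,\qquad \Lambda=\ell+\frac1{1-\sigma^2}\,,\qquad g(\sigma)=\int_0^\sigma e^{1/(1-r^2)}dr\,.
$$
The functions $s_1=g(\sigma)$ and $t_1=\tau/g'(\sigma)$ are canonically conjugate. Applying the time-one flow of $\ell s_1t_1$, we get new Darboux coordinates
\begin{equation}\label{coord}
\tilde x=\psi_\ell^{\,\tau g/g'}(x)\,,\qquad s=e^\ell g(\sigma)\,,\qquad t=e^{-\Lambda}\tau\,.
\end{equation}
They identify $\Omega$ with $(\operatorname{int}S)\times\R^2$ and $\Sigma$ with $\{t=0\}$. From now on $u,v,z$ are regarded as functions of $\tilde x$.

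The point $\tilde x$ is obtained by rotating $x$ through the angle $\pm2\ell^2\tau g/g'$. Moreover, $|g/g'|\leq1$ and $(g/g')'=1-(g/g')(\log g')'$. Hence, for $|\tau|\leq3$, every derivative of $\Lambda,u,v,z$ with respect to $y$ is bounded by a constant times a power of $\Lambda$. Fix a cutoff function $\chi\in C_c^\infty(-3,3)$ equal to $1$ on $[-2,2]$. Because of the factor $e^{-\Lambda}$ in $t$, the four functions
\begin{equation}\label{four}
\chi(\tau)t\,,\qquad \chi(\tau)t^2z\,,\qquad \chi(\tau)t^6u\,,\qquad \chi(\tau)t^6v
\end{equation}
extend by zero to smooth functions on $Y$.

The index $j$ will run over sufficiently large integers. Put
$$
\delta=e^{-j}\,,\qquad \chi_j=\chi(\tau)\chi(\Lambda/j)\,.
$$
Let $\EE_j$ be the finite set of Hamiltonians $\eta=\delta^4\chi_j\,\gamma(t/\delta)\,a$ on $Y$ of the following two types:
\begin{enumerate}
\item[(i)] $a=1$ and $\gamma(r)=r\chi(r)$;
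\item[(ii)] $a\in\{u,v\}$ and $\gamma(r)=l\delta^k/(1+r^2)$, with integers $1\leq l\leq k\leq j$.
\end{enumerate}
They are supported in $K$. Where $\chi_j=1$, the flow $\psi_\eta^\theta$ is a shear: it fixes $t$, shifts $s$, and moves $\tilde x$ along $X_a$ for the time $\theta\delta^4\gamma(t/\delta)$.

The constants in the estimates below may depend on the order of differentiation, but not on $j$ or $\eta$. Let
$$
\mu=\min\big(1,\,|\tau|+\delta e^\Lambda\big)
$$
on $\Omega$, and let $\mu=1$ elsewhere. Then $\delta\leq\mu\leq1$, and $\mu$ has Lipschitz constant $O(j^2)$. We have $\gamma^{(n)}(r)=O\big((1+|r|)^{-n}\big)$, and $\Lambda\leq3j$ on the support of $\eta$. Absorbing powers of $j$ into one power of $\delta$, the chain rule gives $D^n\eta=O(\delta^3\mu^{-n})$. Thus
$$
D^nX_\eta=O(\delta^2\mu^{-n})\,.
$$
In unit time the flow moves points by $O(\delta^2)$, so $\mu$ changes by at most a factor of two. Since $DX_\eta=O(\delta)$, induction on $n$ in the variational equations yields
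\begin{equation}\label{flow}
D^n(\psi^\theta_\eta-\mathrm{id})=O(\delta^2\mu^{-n})\,,\qquad 0\leq\theta\leq1\,.
\end{equation}
Here the derivatives may be taken in both $y$ and $\theta$.

\begin{lemma}\label{tame}
Let $f$ be one of the functions (\ref{four}), or any function in $C_c^\infty(Y)$ that is flat on $\Sigma$. There are smooth functions $f_j$, equal to $f$ outside $K$, such that for all $\eta\in\EE_j$
$$
f_j\circ\psi_\eta^\theta-f=O(\delta)\quad\mbox{in } C^\infty([0,1]\times Y)\,.
$$
\end{lemma}

\begin{proof}
If $f$ is flat on $\Sigma$, its derivatives are $O(\mu^k)$ for every $k$. By (\ref{flow}), we can take $f_j=f$.

Otherwise $f=\chi(\tau)t^{i+2n}h$, where $(i,n,h)$ is $(1,0,1)$, $(0,1,z)$, $(0,3,u)$, or $(0,3,v)$. In each case $X_u^{n+1}h=X_v^{n+1}h=0$. Put
$$
f_j=\chi_j\,t^i(t^2+\delta^2)^nh\,.
$$
Each term of $f_j-f$ either contains $\delta^2$ and is supported in $\Lambda\leq3j$, or contains $e^{-\Lambda}$ and is supported in $\Lambda\geq2j$. So $f_j-f=O(\delta)$ in $C^\infty$. At points where $\mu=1$, the claim now follows from (\ref{flow}).

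At the other points $|\tau|<1$ and $\Lambda<j$, so the trajectory stays in the region $\chi_j=1$. There a shear of type (i) preserves $f_j$. For type (ii), the time of motion along $X_a$ is $\theta l\delta^{k+6}/(t^2+\delta^2)$, and hence
$$
f_j\circ\psi_\eta^\theta=t^i\sum_{r=0}^n\frac{(\theta l\delta^{k+6})^r}{r!}\,(t^2+\delta^2)^{n-r}X_a^rh\,.
$$
No denominators remain, and the terms with $r>0$ are $O(\delta)$ with all derivatives.
\end{proof}

The next lemma is a converse at the level of Taylor series.

\begin{lemma}\label{rigid}
Suppose that $f_j\to f$ in $C^\infty(K)$ and that the functions $f_j\circ\psi_\eta$, $\eta\in\EE_j$, are uniformly bounded in $C^\infty(K)$. Then the Taylor series of $f$ in $t$ along $\Sigma$ is independent of $s$ and belongs to $B$.
\end{lemma}

\begin{proof}
We work in the coordinates (\ref{coord}) near a fixed point of $\Sigma$, where $\chi_j=1$ for large $j$.

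For $\eta$ of type (i), the difference $f_j\circ\psi_\eta-f_j$ is bounded in $C^\infty$ and vanishes for $t\geq3\delta$. By Taylor's formula, it is $O(\delta^\infty)$ with all derivatives for $|t|\leq\delta$. There it equals the finite difference $\Delta f_j$ in $s$ with step $\delta^3$. Newton's formula
$$
\delta^3\partial_sf_j=\sum_{0<i<n}\frac{(-1)^{i-1}}{i}\Delta^if_j+O(\delta^{3n})
$$
holds for every $n$. It shows that $\partial_sf_j=O(\delta^\infty)$ with all derivatives for $|t|\leq\delta$. In particular, the Taylor series of $f$ has the form $\sum_it^ih_i(\tilde x)$.

Now fix $n\geq1$ and $a\in\{u,v\}$. Let $\eta_l$ be the Hamiltonians of type (ii) with $k=2n$, and put $\eta_0=0$. The functions
$$
G_j=\sum_{l=0}^n(-1)^{n-l}\binom nl f_j\circ\psi_{\eta_l}
$$
are bounded in $C^\infty$. For $|t|\leq\delta$, the shifts in $s$ change them by $O(\delta^\infty)$ only. What remains is an $n$-th finite difference along $X_a$ with step $\beta=\delta^{2n+6}/(t^2+\delta^2)$. Therefore $G_j=\beta^n\big(X_a^nf_j+O(\beta)\big)$, which gives
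$$
X_a^nf_j=\delta^{-n(2n+6)}(t^2+\delta^2)^nG_j+O(\delta^{2n})\,,\qquad |t|\leq\delta\,.
$$
Fix $(\tilde x,s)$ and put $t=\delta r$. Replace $X_a^nf_j$ by its Taylor polynomial $\sum_{i<2n}c_{ij}t^i$, and replace $G_j$ by a Taylor polynomial of sufficiently high degree, independent of $j$. We obtain
$$
\sum_{i<2n}c_{ij}\delta^ir^i-(1+r^2)^nQ_j(r)=O(\delta^{2n})\,,\qquad |r|\leq1\,,
$$
where the $Q_j$ are polynomials of bounded degree. Taking the remainder modulo $(1+r^2)^n$ is a bounded operation on polynomials of bounded degree. Hence $c_{ij}=O(\delta^{2n-i})$, which tends to zero. So $X_a^nh_i=0$ whenever $i<2n$. Lemma \ref{nil} and (\ref{B}) complete the proof.
\end{proof}

It remains to build the shears into a single flow. Following the conjugation idea of Anosov and Katok \cite{AK}, we use them to conjugate very slow rotations of an extra variable $w\in\C^{m-2}$. This is where we need $m\geq3$.

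Let $\mathbf e_j$ run periodically through a real orthonormal basis of $\C^{m-2}$. Put $w_j=\mathbf e_j/j$, and let $W_j$ be the ball of radius $3j^{-3}$ about $w_j$. The doubles of these balls are disjoint. On the circle $\{w_j+j^{-3}e^{i\theta}\mathbf e_j\}$ choose equally spaced points $w_{j,0}$ and $w_{j,\eta}$, $\eta\in\EE_j$. There are $O(j^2)$ of them. Choose bump functions $0\leq b_\eta\leq1$, equal to $1$ near $w_{j,\eta}$ and supported within distance $j^{-6}$ of it, with each derivative bounded by a power of $j$.

Let $\Psi$ be the time-one map of $\eta(y)b_\eta(w)$ over the support of each $b_\eta$, that is,
\begin{equation}\label{Psi}
\Psi(y,w)=\big(\psi_\eta^{\,b_\eta(w)}(y),\ \psi_{b_\eta}^{\,\eta(y)}(w)\big)\,,
\end{equation}
and let it be the identity elsewhere. It restricts to a symplectomorphism of each $Y\times W_j$. We denote its first component by $\Psi_Y$. Choose $\varrho_0,\varrho_1\in C_c^\infty(Y)$ with $\varrho_0=1$ near $K$ and $\varrho_1=1$ on an open neighbourhood $Y_1$ of the support of $\varrho_0$. Define
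\begin{equation}\label{H}
H=\sum_j\alpha_j\,(\varrho_1H_j)\circ\Psi\,,\qquad H_j(w)=|w-w_j|^2\chi\big(j^3|w-w_j|\big)\,.
\end{equation}
If the numbers $\alpha_j>0$ are small enough, $H$ is smooth and as $C^\infty$-small as we wish.

The time-one map of $\alpha_jH_j$ rotates each sphere about $w_j$ through some angle. Excluding countably many values of $\alpha_j$, we arrange that this angle is an irrational multiple of $\pi$ for a dense set of the radii at which it is nonzero. Then, on $Y_1\times\C^{m-2}$, a smooth function is invariant under the time-one map $\Phi$ of $H$ if and only if it commutes with $H$. One such function is $\varrho=\varrho_0(y)\chi(|w|)$. We take a ball $\BB\subset Y\times\C^{m-2}$ containing the support of $\varrho_1(y)\chi(|w|)$ and put
$$
A=C^\infty(\BB)^\Phi[\varrho^{-1}]\,.
$$

\begin{proposition}\label{obs}
Taylor expansion along $\Sigma\times\{0\}$ defines a Poisson epimorphism $A\to B$. It is a composition of two quotient maps by divisible ideals.
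\end{proposition}

\begin{proof}
Let $F$ be $\Phi$-invariant. Near $Y_1\times\{w_j\}$ we have $\Psi=\mathrm{id}$, so $F$ is invariant under rotations about $w_j$. In terms of directional derivatives in $w$, this reads $\partial_{iw}F=j^{-1}\partial_{i\mathbf e_j}F$. Letting $j\to\infty$, we see that $\partial_{iw}F$ is flat on $Y_1\times\{0\}$. Its derivatives at $w_j$ are then $O(j^{-\infty})$. Using the same equation again, we find that $\partial_{i\mathbf e}F$ is flat there for each basis vector $\mathbf e$. Thus
\begin{equation}\label{wflat}
F(y,w)-F(y,0)\quad\mbox{is flat on } Y_1\times\{0\}\,.
\end{equation}
Next, $F\circ\Psi^{-1}$ is constant along the chosen circle about $w_j$. For $f_j=F(\,\cdot\,,w_{j,0})$, Eq. (\ref{Psi}) therefore gives $f_j\circ\psi_\eta=F(\,\cdot\,,w_{j,\eta})$. These functions are bounded in $C^\infty(K)$, and $f_j\to F(\,\cdot\,,0)$. By Lemma \ref{rigid} and (\ref{wflat}), the Taylor series of $F$ lies in $B$. The resulting map is Poisson, since (\ref{coord}) are Darboux coordinates.

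Conversely, let $f$ and $f_j$ be as in Lemma \ref{tame}, with $f$ supported in $Y_1$. Take cutoffs $\kappa_j(w)$ equal to $1$ on $W_j$ and supported in its double, with each derivative bounded by a power of $j$. By that lemma, the series
\begin{equation}\label{ext}
F=\chi(|w|)f+\sum_j\kappa_j(w)\,(f_j\circ\Psi_Y-f)
\end{equation}
converges in $C^\infty$. On $Y\times W_j$ we have $F=f_j\circ\Psi_Y$, which commutes with $H$. Outside these sets $dH=0$. So $F$ is invariant, and $F(\,\cdot\,,0)=f$. Let $T,Z,U,V$ be the extensions (\ref{ext}) of the four functions (\ref{four}). By Borel's lemma, smooth functions of $T,Z,U,V$ realize all elements of $B$.

Now factor the map as $A\to A'\to B$, where $A'\subset C^\infty(Y)[\varrho_0^{-1}]$ is the image of $A$ under restriction to $w=0$. By (\ref{ext}), $A'$ contains every function flat on $\overline\Sigma$. These functions generate the kernel of $A'\to B$, which is therefore divisible by Tougeron's lemma.

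Consider finitely many elements of the kernel of $A\to A'$. After multiplication by a power of $\varrho$, they become compactly supported invariant functions. By (\ref{wflat}), they are flat on $\{w=0\}$. Apply (D) to the suprema of their derivatives over $|w|\leq1/(j-1)$, obtaining $\varepsilon_j=O(j^{-\infty})$. Let $\phi$ be a function of $|w|$ that equals $\varepsilon_j$ for $\big||w|-1/j\big|\leq3j^{-3}$. Between these shells we interpolate by a rescaled fixed smooth step function, and beyond the outermost shell we keep $\phi$ constant. Then $\phi$ is smooth, invariant, flat on $\{w=0\}$, and positive elsewhere. All derivatives of the given functions are $O(\phi^k)$ for every $k$. So their quotients by $\phi$ are smooth, invariant, and flat on $\{w=0\}$. This proves that the kernel is divisible.
\end{proof}

\section{Nonquantizable contact forms}

The Hamiltonian (\ref{H}) vanishes on open sets that accumulate at $\Sigma\times\{0\}$. On these sets every function is a first integral, including the coordinate $q$ of either chart (\ref{charts}). We use this to extract a root of $\hat u$ and contradict (\ref{key}).

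\begin{proposition}\label{nogo}
The Poisson algebra $A$ has no deformation quantization.
\end{proposition}

\begin{proof}
Suppose that $\hat A$ is one. By Proposition \ref{obs} and Lemma \ref{quot}, it induces a quantization $\hat B$ of $B$. Take the data provided by Proposition \ref{normal}, and let $\hat a_i$ be the coefficients of $P$. From now on we work modulo $\nu^N$ with $N=k+2$.

Let $J$ be the kernel of $A\to B$. By Lemma \ref{quot}, the kernel of $\hat A\to\hat B$ is contained in $\tilde J^N$. Lift $\hat z,\hat u,\hat v,\hat a_i,\hat b_l$ to $\hat A[\hat T^{-1}]$, where $\hat T$ has symbol $T$, and keep the same names. We write the coefficients of $P$ on the left. Each of the relations (\ref{key}) and $[\hat a_i,\hat u]=0$ now holds up to an error $\hat T^{-n}\hat r$, where $\hat r$ is a finite sum of products of $N$ factors with symbols in $J$. Likewise, the symbols of $\hat z$ and $\hat u$ differ from $Z/T^2$ and $U/T^6$ by fractions with numerators in $J$. Let $\mathcal F\subset J$ be the finite set consisting of the symbols of all these factors and the two numerators.

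Our first task is to remove the errors. Consider the points $o_j\in\BB$ given by
$$
\tilde x=x_c\,,\qquad s=0\,,\qquad t=1/j\,,\qquad w=-w_j\,.
$$
They lie at distance $O(1/j)$ from their limit $o\in\Sigma\times\{0\}$. The balls of radius $j^{-3}$ about them are disjoint. On these balls
$$
H=0\,,\qquad \varrho=1\,,\qquad T=t\,,\qquad Z=t^2z\,,\qquad U=t^6u\,.
$$
We expand functions at $o_j$ in the coordinates $(q,p,s,t-1/j,w+w_j)$, where $(q,p)$ are the coordinates of $S_c$. The elements of $\mathcal F$ are flat at $o$. By (D), there is a positive sequence $\varepsilon_j=O(j^{-\infty})$ such that each of their Taylor coefficients at $o_j$ is $O(\varepsilon_j^\infty)$.

Choose a smooth function $E$ that equals $\varepsilon_j$ near $o_j$ and vanishes outside the balls. Every smooth multiple of $E$ is invariant, so $A[E^{-1}]=C^\infty(\BB)[E^{-1}]$. Let $\GG'$ be the algebra of sequences of formal power series, indexed by $j$, in which all coefficients are $O(\varepsilon_j^{-n})$ for one $n$ depending on the sequence. Taylor expansion at the points $o_j$ maps $A[E^{-1}]$ to $\GG'$. This map is onto. Indeed, after multiplication by $\varepsilon_j^{n+1}$ all coefficients are $O(j^{-\infty})$, and Whitney's extension theorem applies with the zero jet at $o$. The kernel is generated by the functions flat on $\{o_j\}\cup\{o\}$, so it is divisible.

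The sequences with all coefficients $O(\varepsilon_j^\infty)$ form an ideal $\GG''\subset\GG'$. By (D), this ideal is also divisible, with a sequence of positive constants as the common factor. Put $\GG=\GG'/\GG''$, a quotient of the kind used by Colombeau \cite{Col}.

Localization and Lemma \ref{quot} now give a quantization $\hat\GG$ of $\GG$ modulo $\nu^N$ and a homomorphism $\hat A\to\hat\GG$. The Taylor coefficients of $1/t$ at $o_j$ are, up to sign, powers of $j$. So $t$ is invertible in $\GG$, and the homomorphism extends to $\hat A[\hat T^{-1}]$. The set $\mathcal F$ maps to zero in $\GG$, so each of the factors above maps into $\nu\hat\GG$. A product of $N$ of them vanishes. Consequently, the relations (\ref{key}) and $[\hat a_i,\hat u]=0$ hold exactly in $\hat\GG$. The symbols of $\hat z$ and $\hat u$ there are $qp/c$ and $q^c$.

The element $q$ is neither a unit nor a zero divisor in $\GG$. The operator $X_z$ multiplies a monomial of degree $a$ in $q$ and $b$ in $p$ by $(a-b)/c$. So it satisfies the hypothesis of Lemma \ref{fit} on $\GG$, and
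$$
q\in\GG_{1/c}\,,\qquad \GG_1=q^{c-1}\GG_{1/c}\,.
$$
Reduce $\hat\GG$ modulo $\nu^{k+1}$. Then $\partial=\nu^{-1}\ad\hat z$ is a well-defined derivation, and $\partial\hat u=\hat u$.

We claim that $\hat u=\hat q^{\,c}$ for some $\hat q\in\hat\GG_{1/c}$ with symbol $q$. Start with any such lift of $q$, and suppose that $\hat u-\hat q^{\,c}=\nu^n\hat h$ with $1\leq n\leq k$. We may take $\hat h$ in the direct summand $\hat\GG_1$. Then $h=cq^{c-1}h'$ with $h'\in\GG_{1/c}$. Adding $\nu^n\hat h'$ to $\hat q$, with $\hat h'\in\hat\GG_{1/c}$, raises the order of the error. This proves the claim.

Suppose that a derivation $D$ satisfies $D\hat u=r\hat u$ with $r\in\C$. The element $\hat h=D\hat q-(r/c)\hat q$ then obeys
$$
\sum_{l=0}^{c-1}\hat q^{\,l}\hat h\hat q^{\,c-1-l}=0\,.
$$
Its lowest term in $\nu$ is annihilated by $q^{c-1}$, so $\hat h=0$. Taking $D=\partial$ and $D=\ad\hat a_i$, we get
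$$
\hat z\hat q=\hat q\,(\hat z+\nu/c)\,,\qquad \hat a_i\hat q=\hat q\hat a_i\,.
$$
It follows that
$$
\hat q^{\,l}P(\hat z+l\nu/c)=P(\hat z)\hat q^{\,l}=\hat q^{\,c}\hat v\hat q^{\,l}\,.
$$
Cancelling $\hat q^{\,l}$, we see that $P(\hat z+l\nu/c)\in\hat q\hat\GG$ for $0\leq l<c$. The last relation in (\ref{key}) now gives $\nu^k=\hat q\hat h$ for some $\hat h$. As $q$ is not a zero divisor, $\hat h$ is a multiple of $\nu^k$. Comparing the coefficients of $\nu^k$ shows that $q$ is a unit, a contradiction.
\end{proof}

Recall that a contact form is {\it K-contact} if its Reeb flow preserves an associated metric. All Sasakian forms are of this kind.

\begin{theorem}\label{main}
Let $(M,\lambda_0)$ be a contact manifold of dimension at least seven. There are contact forms $\lambda$ with $\ker\lambda=\ker\lambda_0$, arbitrarily $C^0$-close to $\lambda_0$, whose Poisson algebra $C^\infty_\xi(M)$ admits no deformation quantization. If $M$ is closed and $\lambda_0$ is K-contact, then $\lambda$ can be chosen arbitrarily $C^\infty$-close to $\lambda_0$.
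\end{theorem}

\begin{proof}
We first create a periodic tube. Take an embedded circle transverse to $\ker\lambda_0$, and parametrize it by $\vartheta$ so that $\lambda_0(\partial_\vartheta)=1$. By the neighbourhood theorem for contact submanifolds \cite[Thm.~2.5.15]{Gei}, we have $\lambda_0=f\,(d\vartheta+\alpha)$ near the circle. Here $\alpha$ is the radial Liouville form on a small ball, and $f=1$ on the circle. A $C^0$-small change makes $f=1$ in a neighbourhood of the circle, which gives a periodic tube.

In the closed K-contact case, the closure of the Reeb flow in the isometry group is a torus preserving $\lambda_0$. Choose a generator $\xi'$ of a circle subgroup close to the Reeb field. The form $\lambda_0/\lambda_0(\xi')$ is $C^\infty$-close to $\lambda_0$ and has Reeb field $\xi'$. By Darboux's theorem on the local orbit space, a principal orbit has a neighbourhood that is a periodic tube.

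Now perturb the form as in (\ref{susp}), using the Hamiltonian (\ref{H}). By (\ref{A}) and localization, a quantization of the new algebra of observables would give a quantization of $A$. This contradicts Proposition \ref{nogo}. Since $H$ is arbitrarily $C^\infty$-small and has support in a fixed compact set, Gray's stability theorem \cite[Thm.~2.2.2]{Gei} restores the original contact distribution by a $C^\infty$-small diffeomorphism.
\end{proof}

\begin{cor}
Every symplectic manifold of dimension at least six carries a compactly supported Hamiltonian whose algebra of smooth first integrals admits no deformation quantization. For $n\geq4$, there is a closed strictly convex hypersurface in $\R^{2n}$ whose algebra of smooth functions constant along characteristics admits no deformation quantization.
\end{cor}

\begin{proof}
For the first statement, place a dilated copy of (\ref{H}) in a Darboux chart. As noted in Sec. \ref{S4}, the localization of its algebra of first integrals at $\varrho$ is $A$. For the second, apply Theorem \ref{main} to the standard form $\lambda_0$ on the unit sphere. The resulting form $f\lambda_0$ is induced by the Liouville form on the radial graph of $\sqrt f$. This graph is strictly convex when $f$ is $C^2$-close to $1$.
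\end{proof}

In the language of constrained mechanics, such a hypersurface is a single first-class constraint, arbitrarily close to that of the isotropic harmonic oscillator. No formal quantization procedure can retain all of its gauge-invariant observables.

\end{document}
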